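\documentclass[11pt]{article}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\title{A short proof of well-posedness for dissipative stochastic
evolution equations on $L_q$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Marinelli's well-posedness theorem for mild
solutions to semilinear stochastic evolution equations on $L_q$ spaces,
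with multiplicative noise and a monotone, possibly discontinuous drift of
polynomial growth. It\^o's formula is used once, for a linear equation.
Existence follows from a bound in a reflexive space, and uniqueness from an
elementary deterministic inequality in $L_1$. The positivity, smoothing and
symmetry hypotheses of the original theorem are not needed, nor are its
integrability restrictions on the class of uniqueness.
\end{abstract}


\section{Introduction}
This note gives a short proof of the theorem of Marinelli \cite{Ma} on mild
solutions to
\begin{equation}\label{eq:0}
du + Au\,dt + f(u)\,dt = \eta u\,dt + B(t,u)\,dW, \qquad u(0)=u_0.
\end{equation}
The equation is set in $L_q(D)$, with $q\geq2$ and $D\subset\R^n$ bounded.
The operator $-A$ generates a contraction semigroup, $B$ is Lipschitz
continuous, and the increasing function $f$ may have jumps and grows at most
like $\abs{x}^d$. For a mild solution, the selection $g$ of $f(u)$ that
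enters the equation is only required to be integrable over
$\Omega\times[0,T]\times D$.

The theorem in question is \cite[Theorem~13]{Ma}.\footnote{Statements of
\cite{Ma} are numbered as in the arXiv version of December 2015.} Among its
hypotheses are that the resolvent of $A$ is positive, that one of its powers
maps $L_1$ into $L_q$, and that the potential of $f$ is even. It asserts
uniqueness among the solutions that satisfy two further integrability
conditions. Our proof needs none of these restrictions, so it also answers
the question of unconditional uniqueness raised in \cite[Remark~26]{Ma}. The
other three well-posedness theorems of \cite{Ma}, on strict mild and
generalized solutions, are no longer steps of the proof. We recover them at
the end.

The approach is to freeze the right-hand side of \eqref{eq:0}, solve the
resulting additive equation for arbitrary data, and take a fixed point only
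afterwards. Two observations then remove the most demanding parts of
\cite{Ma}.

The first concerns uniqueness. In \cite{Ma}, It\^o's formula is extended to
drifts that are merely integrable, by means of smoothing, Jensen's
inequality for positive operators and Vitali's theorem. This is the source
of the extra hypotheses. But every mild solution solves the additive
equation obtained by freezing the coefficients along it, and the noise
cancels in the difference of two solutions to that equation. The identity
$\abs{w+\delta h}=\abs{w}+\delta\abs{h}$, valid if $hw\geq0$ and $\delta>0$,
shows that this difference vanishes. Hence every mild solution is a fixed
point of one and the same contraction.

The second concerns existence. In \cite{Ma}, one passes to the limit along a
diagonal sequence of strict mild solutions, using convex conjugates and a
criterion of Br\'ezis based on the theorems of de la Vall\'ee Poussin and
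Dunford--Pettis. However, the energy estimate and the growth condition
already bound the regularized drifts in the reflexive space $L_{1+(q-1)/d}$,
so the limit can be taken directly in the regularized equation. Moreover,
once the coefficients are frozen, a single estimate for linear equations
replaces the six separate moment estimates of \cite{Ma}.

Several ingredients come from earlier work. We retain from \cite{Ma} the
Yosida regularization, the energy estimate for the $q$-th power of the norm,
the approximation of data and the use of a fixed point. Maximal inequalities
for stochastic convolutions were derived from It\^o's formula by Tubaro
\cite{Tu} and by van Neerven and Zhu \cite{vNZ}, and
Proposition~\ref{prop:lin} follows their method. For $q=2$, the bound on the
drift in $L_{1+1/d}$ is familiar from the variational theory of monotone
equations. Accretivity in $L_1$ is a classical tool for semilinear problems
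\cite{BS}. Equations with \emph{additive} noise are treated path by path by
Barbu \cite{Ba} and Marinelli \cite{Ma23,Ma25}. In particular, the content
of our Lemma~\ref{lm:L1} appears in the uniqueness argument of \cite{Ma25},
which invokes the bracket inequality of nonlinear semigroup theory. What we
add on this point is a direct proof and the passage to multiplicative noise.
For $q=2$ and variational $A$, Marinelli and Scarpa \cite{MS} allow
multiplicative noise and arbitrary growth of $f$, which we do not cover.
Their proof again uses weak compactness in $L_1$, a symmetry condition and
the Jensen--Vitali argument.

Section~\ref{sec:prel} contains standard facts and two results on linear
equations, and Section~\ref{sec:main} the statements. We construct the
solution in Section~\ref{sec:constr} and finish the proof of the main
theorem in Section~\ref{sec:mild}. Section~\ref{sec:other} deals with the
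other two notions of solution.


\section{Preliminaries}\label{sec:prel}
We fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\leq T},\P)$
with a complete right-continuous filtration, a cylindrical Wiener process
$W$ on a separable Hilbert space $H$, and a bounded open set
$D\subset\R^n$. Processes are understood to be measurable and adapted, and
initial data to be $\mathcal F_0$-measurable. For a Banach space $X$ we
write
\[
L_q:=L_q(D),\quad L_r(X):=L_r(0,T;X),\quad \L_p(X):=L_p(\Omega;X),\quad
m:=\P\otimes dt\otimes dx.
\]
For $p>0$, $\H_p(X)$ is the space of processes $v$ with
$\norm{v}_{\H_p(X)}^p:=\E\sup_{t\leq T}\norm{v(t)}_X^p<\infty$, and
$\H_p^c(X)$ is the complete subspace of those with continuous paths. Given
$p>0$ and $q\geq2$, we abbreviate
\[
\norm{\cdot}:=\norm{\cdot}_{L_q},\qquad \phi_q(x):=\abs{x}^{q-2}x,\qquad
\cN_t(v):=\E\sup_{s\leq t}\norm{v(s)}^p,
\]
with $\cN_t:=0$ for $t<0$. Constants hidden in $\lesssim$ never depend on
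approximation parameters.

\subsection{Monotone graphs}
An increasing function $f:\R\to\R$ is identified with the closed graph
$x\mapsto[f(x-),f(x+)]$. Its Yosida approximations
$f_\lambda:=\lambda^{-1}(I-(I+\lambda f)^{-1})$, $\lambda>0$, are increasing
Lipschitz functions such that (see \cite[Chapter~II]{Br})
\begin{equation}\label{eq:Y}
f_\lambda(x)\in f\bigl(x-\lambda f_\lambda(x)\bigr),\qquad
\abs{f_\lambda(x)}\leq\min_{y\in f(x)}\abs{y}.
\end{equation}
If $a=f_\lambda(x)$ and $a'=f_\mu(x')$, then
\begin{equation}\label{eq:neg}
\bigl((a-a')\phi_q(x-x')\bigr)^-
\leq(\lambda+\mu)^{q-1}\bigl(\abs{a}+\abs{a'}\bigr)^q.
\end{equation}
Indeed, if the left-hand side is not zero, we may assume by symmetry that
$a<a'$ and $x>x'$. Then $x-\lambda a\leq x'-\mu a'$ by \eqref{eq:Y} and
monotonicity, so $0<x-x'\leq\lambda\abs{a}+\mu\abs{a'}$.

\subsection{Stochastic calculus in $L_q$}
Let $q\geq2$. The space $\gamma_q:=\gamma(H,L_q)$ of $\gamma$-Radonifying
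operators is isomorphic to $L_q(D;H)$. Contractions of $L_q$ act on it as
contractions, and they converge strongly on $\gamma_q$ if they do so on
$L_q$. Every process $G$ with paths in $L_2(\gamma_q)$ is stochastically
integrable (see \cite{vNVW} for these facts).

Suppose that $dw=k\,dt+G\,dW$, where $k$ has paths in $L_1(L_q)$. It\^o's
formula \cite[Theorem~2.4 and Lemma~2.3]{BNVW}, applied to the $C^2$
function $\norm{\cdot}^q$, gives
\begin{equation}\label{eq:Ito}
\norm{w(t)}^q\leq\norm{w(0)}^q+q\int_0^t\ip{k}{\phi_q(w)}\,ds
+\frac{q(q-1)}2\int_0^t\norm{w}^{q-2}\norm{G}_{\gamma_q}^2\,ds+M_t,
\end{equation}
where $M$ is a real continuous local martingale with $M_0=0$ and
$[M]_t\leq q^2\int_0^t\norm{w}^{2q-2}\norm{G}^2_{\gamma_q}\,ds$. We shall
apply to it the Burkholder--Davis--Gundy inequality
$\E\sup_{s\leq\tau}\abs{M_s}^r\lesssim_r\E[M]_\tau^{r/2}$, which holds for
all $r>0$ and all stopping times $\tau$ \cite[\S IV.4]{RY}.

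\subsection{Linear equations}
Let $A$ be a linear $m$-accretive operator on $L_q$, that is, let $-A$
generate a $C_0$-semigroup of contractions $S$. Then
$\ip{Ay}{\phi_q(y)}\geq0$ for $y\in\mathsf D(A)$. We write
$S*h(t):=\int_0^tS(t-s)h(s)\,ds$. The space of data $\D_{p,q}$ consists of
the triples $\xi=(u_0,b,G)$, formed by an initial datum and two processes,
for which the quasi-norm $(\E\abs{\xi}_T^p)^{1/p}$ is finite, where
\[
\abs{\xi}_t:=\norm{u_0}+\int_0^t\norm{b}\,ds
+\Bigl(\int_0^t\norm{G}_{\gamma_q}^2\,ds\Bigr)^{1/2}.
\]
For such $\xi$ we set
\[
z_\xi(t):=S(t)u_0+S*b(t)+\int_0^tS(t-s)G(s)\,dW(s).
\]

\begin{prop}\label{prop:lin}
Let $p>0$, $q\geq2$ and $\xi\in\D_{p,q}$. Then $z_\xi$ has a modification in
$\H_p^c(L_q)$, which we always use. Let $h$ be a process with paths in
$L_1(L_q)$, and set
\[
w:=z_\xi-S*h,\qquad
I^\pm_t:=\int_0^t\!\!\int_D\bigl(h\,\phi_q(w)\bigr)^\pm\,dx\,ds.
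\]
Then, for all $t\leq T$,
\begin{equation}\label{eq:lin}
\cN_t(w)+\E(I_t^+)^{p/q}\lesssim_{p,q}\E\abs{\xi}_t^p+\E(I_t^-)^{p/q}.
\end{equation}
\end{prop}
\begin{proof}
\textsc{Step 1.} Suppose that the assumptions on $\xi$ and $h$ hold with
$\mathsf D(A)$, normed by the graph norm, in place of $L_q$. Inserting
$S(t-s)y=y-\int_s^tAS(\sigma-s)y\,d\sigma$ in the definition of $w$ and
using the ordinary and stochastic Fubini theorems, one finds as usual that
$w$ has a continuous modification with $dw=(b-h-Aw)\,dt+G\,dW$. Fix $t$ and
put
\[
K:=\abs{\xi}_t+(I_t^-)^{1/q},\qquad
\tau:=t\wedge\inf\{s:\norm{w(s)}\geq j\},\qquad
Y:=\sup_{s\leq\tau}\norm{w(s)}.
\]
By \eqref{eq:Ito} and the accretivity of $A$,
\[
Y^q+I^+_\tau\lesssim K^q+Y^{q-1}K+Y^{q-2}K^2+\sup_{s\leq\tau}\abs{M_s},
\qquad [M]_\tau^{1/2}\leq qY^{q-1}K.
\]
The Burkholder--Davis--Gundy inequality with exponent $p/q$, followed by
Young's inequality, gives constants $N,N'$, depending only on $p$ and $q$,
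such that
\[
\E Y^p+\E(I^+_\tau)^{p/q}
\leq N\,\E\bigl(K^q+Y^{q-1}K+Y^{q-2}K^2\bigr)^{p/q}
\leq\tfrac12\E Y^p+N'\E K^p.
\]
Since $Y\leq j\vee\norm{u_0}$, the term $\frac12\E Y^p$ is finite and can be
subtracted. Letting $j\to\infty$ yields \eqref{eq:lin}.

\smallskip\noindent
\textsc{Step 2.} The contractions $R_\varepsilon:=(I+\varepsilon A)^{-1}$
map $L_q$ into $\mathsf D(A)$, commute with $S$, and converge strongly to
the identity as $\varepsilon\to0$. Thus $R_\varepsilon\xi\to\xi$ in
$\D_{p,q}$. By linearity and Step~1 with $h=0$, the processes
$z_{R_\varepsilon\xi}$ converge in $\H_p^c(L_q)$. Their limit is a
modification of $z_\xi$, because
$z_{R_\varepsilon\xi}(t)=R_\varepsilon z_\xi(t)$.

If $\norm{h}_{L_1(L_q)}$ is a bounded random variable, then
$w\in\H^c_p(L_q)$. Apply Step~1 to
$R_\varepsilon w=z_{R_\varepsilon\xi}-S*R_\varepsilon h$. Every term of
\eqref{eq:lin} passes to the limit by dominated convergence, since
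$R_\varepsilon w\to w$ uniformly in time, $\phi_q:L_q\to L_{q/(q-1)}$ is
continuous, and
$\norm{(R_\varepsilon h)\,\phi_q(R_\varepsilon w)}_{L_1}
\leq\norm{h}\,\norm{w}^{q-1}$.

For general $h$, set $h$ equal to zero after the first time at which
$\int_0^\cdot\norm{h}\,ds$ reaches $j$. This leaves $w$ unchanged up to that
time and stops $I^\pm$ there. Now let $j\to\infty$.
\end{proof}

The second result is deterministic.

\begin{lemma}\label{lm:L1}
Let $S$ be a $C_0$-semigroup of contractions on $L_1$, $h\in L_1(L_1)$, and
$w:=-S*h$. If $hw\geq0$ a.e.\ on $[0,T]\times D$, then $h=0$.
\end{lemma}
\begin{proof}
Extend $h$ and $w$ by zero to negative times, and let $\norm{\cdot}_1$ be
the norm of $L_1(L_1)$. The averages
$h_\delta:=\delta^{-1}\int_0^\delta S(s)h(\cdot-s)\,ds$ converge to $h$ in
this norm as $\delta\downarrow0$, by the strong continuity of $S$ and of
translations. The semigroup law gives
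$w+\delta h_\delta=S(\delta)w(\cdot-\delta)$, so
$\norm{w+\delta h_\delta}_1\leq\norm{w}_1$. Since $hw\geq0$,
\[
\norm{w}_1+\delta\norm{h}_1=\norm{w+\delta h}_1
\leq\norm{w}_1+\delta\norm{h-h_\delta}_1.
\]
Therefore $\norm{h}_1\leq\norm{h-h_\delta}_1\to0$.
\end{proof}


\section{Main results}\label{sec:main}
From now on $\eta\in\R$, and $f:\R\to\R$ is increasing with
$\abs{f(x)}\lesssim1+\abs{x}^d$ for some $d\geq1$. The following hypotheses
and definitions are those of \cite{Ma}.
\begin{itemize}
\item[$(\mathrm A_s)$] $-A$ generates a $C_0$-semigroup of contractions $S$
on $L_s$. The semigroups for different values of $s$ are consistent.
\item[$(\mathrm B_{r,s})$] $B:\Omega\times[0,T]\times L_s\to\gamma_s$ is
Lipschitz continuous in the last variable, uniformly in the other two,
$B(\cdot,\cdot,x)$ is a process for each $x\in L_s$,\footnote{By
separability, it is equivalent to require this of $B(\cdot,\cdot,x)e$ for
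each $e\in H$.} and $B(\cdot,\cdot,0)\in\L_r(L_2(\gamma_s))$.
\end{itemize}
We write $B(v)$ for the process $B(\cdot,\cdot,v)$.

\begin{defi}
A process $u$ with paths in $L_\infty(L_q)$ is a \emph{mild solution} to
\eqref{eq:0} if there is $g\in L_1(m)$ such that $g\in f(u)$ $m$-a.e.\ and,
for each $t\leq T$, almost surely,
\begin{equation}\label{eq:mild}
u(t)+S*g(t)=S(t)u_0+\eta\,S*u(t)+\int_0^tS(t-s)B(s,u(s))\,dW(s).
\end{equation}
\end{defi}
Solutions that are modifications of each other are identified. If
$0\in f(0)$, let $\tilde F$ be the convex function with $\tilde F(0)=0$ and
$\partial\tilde F=f\circ\phi_q^{-1}$, let $\tilde F^*$ be its convex
conjugate, and let $\hat F:=\tilde F\circ\phi_q$.

\begin{thm}\label{thm:mild}
Let $p\geq q\geq2$ and $u_0\in\L_p(L_q)$. Assume $(\mathrm A_s)$ for
$s\in\{1,q,qd\}$, and $(\mathrm B_{p,q})$. Then \eqref{eq:0} has exactly one
mild solution $u$ in $\H_p(L_q)$. It has continuous paths, and
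$u_0\mapsto u$ is Lipschitz continuous from $\L_p(L_q)$ to $\H_p(L_q)$. The
selection $g$ is unique as well, and
\[
g\in L_{1+(q-1)/d}(m),\qquad g\,\phi_q(u)\in L_1(m).
\]
If $0\in f(0)$, then $\hat F(u)$ and $\tilde F^*(g)$ belong to $L_1(m)$.
\end{thm}
This contains \cite[Theorem~13]{Ma}, and is proved in
Sections~\ref{sec:constr} and~\ref{sec:mild}. The remaining results do not
require $(\mathrm A_1)$ or $p\geq q$.

\begin{defi}
A \emph{strict mild solution} is defined like a mild solution, with the
condition $g\in L_1(m)$ replaced by the condition that $g$ is a process with
paths in $L_1(L_q)$.

If $B=G$ does not depend on the unknown, a \emph{generalized solution} is a
limit in $\H_p(L_q)$ of strict mild solutions whose data $(u_{0j},G_j)$
converge to $(u_0,G)$ in $\L_p(L_q)\times\L_p(L_2(\gamma_q))$. For general
$B$, a process $u\in\H_p(L_q)$ is a generalized solution if it is one for
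the equation with noise coefficient $G:=B(u)$.
\end{defi}

\begin{thm}\label{thm:other}
Let $p>0$, $q\geq2$ and $u_0\in\L_p(L_q)$. Assume $(\mathrm A_q)$,
$(\mathrm A_{qd})$ and $(\mathrm B_{p,q})$.
\begin{itemize}
\item[\emph{(a)}] Equation \eqref{eq:0} has exactly one generalized solution
$u\in\H_p(L_q)$. It has continuous paths, and $u_0\mapsto u$ is Lipschitz
continuous from $\L_p(L_q)$ to $\H_p(L_q)$.
\item[\emph{(b)}] If also $u_0\in\L_r(L_{qd})$ and $(\mathrm B_{r,qd})$
holds for some $r\geq p$ with $r>d$, then $u$ is the unique strict mild
solution in $\H_p(L_q)$.
\end{itemize}
\end{thm}
Part (a) is \cite[Theorems~9 and~11]{Ma}. Part (b) with $r=p(2d+q-2)/q$
gives \cite[Theorem~7]{Ma}.


\section{Construction of the solution}\label{sec:constr}
In this section $p>0$, $q\geq2$, and $(\mathrm A_q)$, $(\mathrm A_{qd})$
hold. Fix $c\in f(0)$. Equation \eqref{eq:mild} is unchanged if $c$ is
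subtracted from $f$, from $g$ and from $\eta u$, and so are the first two
integrability claims of Theorem~\ref{thm:mild}. In all proofs we therefore
assume that $0\in f(0)$ and that the term $\eta u$ is replaced by
$\eta u-c$. In particular $f_\lambda(0)=0$.

\subsection{Frozen coefficients}
Let $\xi\in\D_{p,q}$. Since $f_\lambda$ is Lipschitz continuous, pathwise
Picard iteration gives a unique continuous $L_q$-valued process
$u_\lambda=u_\lambda(\xi)$ such that
\begin{equation}\label{eq:reg}
u_\lambda+S*g_\lambda=z_\xi,\qquad g_\lambda:=f_\lambda(u_\lambda).
\end{equation}
Apply Proposition~\ref{prop:lin} to $u_\lambda(\xi)-u_\lambda(\xi')$ and to
$u_\lambda(\xi)$. In both cases $I^-=0$, because $f_\lambda$ is increasing
and vanishes at zero. Hence
\begin{gather}
\cN_t\bigl(u_\lambda(\xi)-u_\lambda(\xi')\bigr)
\lesssim\E\abs{\xi-\xi'}_t^p,\label{eq:lip}\\
\cN_T(u_\lambda)+\E\Bigl(\int_0^T\!\!\int_D
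\abs{g_\lambda}\abs{u_\lambda}^{q-1}\,dx\,dt\Bigr)^{p/q}
\lesssim\E\abs{\xi}_T^p.\label{eq:energy}
\end{gather}
By $(\mathrm A_{qd})$, all this also holds with $(p,q)$ replaced by
$(r,qd)$, for any $r>0$. As
$\abs{g_\lambda}\lesssim1+\abs{u_\lambda}^d$, it follows that
\begin{equation}\label{eq:high}
\xi\in\D_{r,qd}\quad\Longrightarrow\quad
(g_\lambda)\text{ is bounded in }\H_{r/d}(L_q).
\end{equation}

Call $\xi$ \emph{bounded} if its three components are bounded functions of
$(\omega,t,x)$, the last one with values in $H$. Bounded data belong to
every $\D_{r,qd}$, and truncation shows that they are dense in $\D_{p,q}$.

\begin{prop}\label{prop:conv}
For every $\xi\in\D_{p,q}$ the limit
$\Lambda\xi:=\lim_{\lambda\to0}u_\lambda(\xi)$ exists in $\H^c_p(L_q)$, and
\begin{equation}\label{eq:Lambda}
\cN_t(\Lambda\xi-\Lambda\xi')\lesssim\E\abs{\xi-\xi'}_t^p,\qquad t\leq T.
\end{equation}
\end{prop}
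\begin{proof}
By \eqref{eq:lip} the maps $\xi\mapsto u_\lambda(\xi)$ are equicontinuous,
so it suffices to prove convergence for bounded $\xi$.
Proposition~\ref{prop:lin}, applied to
$u_\lambda-u_\mu=-S*(g_\lambda-g_\mu)$, and \eqref{eq:neg} give
\[
\cN_T(u_\lambda-u_\mu)\lesssim(\lambda+\mu)^{p(q-1)/q}\,
\E\Bigl(\int_0^T\bigl(\norm{g_\lambda}^q+\norm{g_\mu}^q\bigr)\,dt\Bigr)^{p/q}.
\]
The last expectation is bounded, by \eqref{eq:high} with $r=pd$. Thus
$(u_\lambda)$ is Cauchy, and \eqref{eq:Lambda} follows from \eqref{eq:lip}.
\end{proof}

The limit solves the frozen equation as soon as the drifts are bounded in a
reflexive space.

\begin{lemma}\label{lm:limit}
Let $\xi\in\D_{p,q}$ and $u:=\Lambda\xi$. Let $\nu\in\{1,q\}$ be such that
$(\mathrm A_\nu)$ holds, and suppose that $(g_\lambda)$ is bounded in a
reflexive Banach space $E$ continuously embedded in $\L_1(L_1(L_\nu))$. Then
there is a process $g\in E$ such that $g\in f(u)$ $m$-a.e.,
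\[
u+S*g=z_\xi,\qquad\text{and}\qquad
\int g\,\phi_q(u)\,dm\leq\sup_\lambda\int g_\lambda\,\phi_q(u_\lambda)\,dm.
\]
\end{lemma}
\begin{proof}
Choose $\lambda_k\to0$ such that $g_k:=g_{\lambda_k}$ converges weakly in
$E$ to some $g$, and $u_k:=u_{\lambda_k}$ converges to $u$ both $m$-a.e.\
and almost surely in $C([0,T];L_q)$. By Mazur's lemma there are finite
convex combinations $\bar g_j=\sum_{k\geq j}\theta_{jk}g_k$ converging to
$g$ in $E$. Along a subsequence, they converge $m$-a.e.\ and almost surely
in $L_1(L_\nu)$. In particular, $g$ can be taken progressively measurable.
By \eqref{eq:reg} we have $\sum_k\theta_{jk}u_k+S*\bar g_j=z_\xi$, and in
the limit $u+S*g=z_\xi$.

Fix a point $(\omega,t,x)$ at which $u_k\to u$ and $\bar g_j\to g$. By
\eqref{eq:Y} and the closedness of the graph of $f$, the real sequence
$(g_k)$ is bounded and has all its cluster points in the closed interval
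$f(u)$. Hence $g\in f(u)$. The boundedness of $(g_k)$ also gives
$\sum_k\theta_{jk}g_k\phi_q(u_k)\to g\phi_q(u)$. These sums are nonnegative,
so Fatou's lemma gives the last claim.
\end{proof}

\subsection{The fixed point}
Assume now that $u_0\in\L_p(L_q)$ and that $(\mathrm B_{p,q})$ holds. For
$v\in\H_p(L_q)$ define
\[
\xi(v):=\bigl(u_0,\eta v-c,B(v)\bigr)\in\D_{p,q},\qquad
\Gamma v:=\Lambda\xi(v)\in\H_p^c(L_q).
\]
With this notation, \eqref{eq:mild} reads $u+S*g=z_{\xi(u)}$.

\begin{prop}\label{prop:fix}
The map $\Gamma$ has a unique fixed point $u\in\H_p^c(L_q)$. If $u'$ is the
fixed point associated with another pair $(u_0',B')$, then
\begin{equation}\label{eq:dep}
\norm{u-u'}_{\H_p(L_q)}\lesssim\norm{u_0-u_0'}_{\L_p(L_q)}
+\norm{B(u')-B'(u')}_{\L_p(L_2(\gamma_q))},
\end{equation}
with a constant depending only on $p$, $q$, $T$, $\eta$ and the Lipschitz
constant of $B$.
\end{prop}
\begin{proof}
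Let $\delta>0$. Using \eqref{eq:Lambda} and splitting the integral at
$(t-\delta)^+$, we get
\[
\cN_t(\Gamma v-\Gamma v')
\lesssim\E\Bigl(\int_0^t\norm{v-v'}^2\,ds\Bigr)^{p/2}
\lesssim\cN_{t-\delta}(v-v')+\delta^{p/2}\cN_t(v-v').
\]
Setting $Q(v):=\sup_{t\leq T}e^{-\alpha t}\cN_t(v)$ for $\alpha>0$, we
obtain
\[
Q(\Gamma v-\Gamma v')\leq N\bigl(e^{-\alpha\delta}+\delta^{p/2}\bigr)Q(v-v'),
\]
with $N$ independent of $\alpha$ and $\delta$. Take $\delta$ small and then
$\alpha$ large. Then $\Gamma$ is a strict contraction for the complete
metric $Q(v-v')^{1\wedge(1/p)}$ on $\H_p^c(L_q)$. It therefore has a unique
fixed point $u$, and $Q(u-u')\lesssim Q(\Gamma u'-u')$. Since
$u'=\Lambda(u_0',\eta u'-c,B'(u'))$, estimate \eqref{eq:dep} follows from
\eqref{eq:Lambda}.
\end{proof}


\section{Mild solutions}\label{sec:mild}
We now prove Theorem~\ref{thm:mild}. Path continuity and Lipschitz
dependence hold for the fixed point $u$ of $\Gamma$, by
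Proposition~\ref{prop:fix}. It remains to show that $u$ is a mild solution
with the stated integrability, and that there is no other.

\subsection{Existence}
Let $\xi\in\D_{p,q}$ and $\rho:=1+(q-1)/d>1$. Considering separately the
cases $\abs{u_\lambda}\leq1$ and $\abs{u_\lambda}>1$ in the bound
$\abs{g_\lambda}\lesssim1+\abs{u_\lambda}^d$, we find
\[
\abs{g_\lambda}^\rho=\abs{g_\lambda}\,\abs{g_\lambda}^{(q-1)/d}
\lesssim1+\abs{g_\lambda}\abs{u_\lambda}^{q-1}.
\]
As $p\geq q$, the right-hand side is bounded in $L_1(m)$ by
\eqref{eq:energy}. Lemma~\ref{lm:limit}, with $E=L_\rho(m)$ and $\nu=1$,
thus provides for \emph{every} $\xi\in\D_{p,q}$ a function
$g_\xi\in L_\rho(m)$ such that
\begin{equation}\label{eq:frozen}
\Lambda\xi+S*g_\xi=z_\xi,\qquad g_\xi\in f(\Lambda\xi)\quad m\text{-a.e.},
\qquad g_\xi\,\phi_q(\Lambda\xi)\in L_1(m).
\end{equation}
For $\xi=\xi(u)$ this says that $u$ is a mild solution, with selection
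$g:=g_{\xi(u)}\in L_\rho(m)$ and $g\phi_q(u)\in L_1(m)$. Finally,
$g\in\partial\tilde F(\phi_q(u))$ is equivalent to
$\hat F(u)+\tilde F^*(g)=g\phi_q(u)$. Both summands are nonnegative, so both
are integrable.

\subsection{Uniqueness}
Let $v\in\H_p(L_q)$ be any mild solution, with selection $g'\in L_1(m)$, and
put $h:=g'-g_{\xi(v)}$. Subtracting \eqref{eq:frozen}, with $\xi=\xi(v)$,
from $v+S*g'=z_{\xi(v)}$ gives
\[
v-\Gamma v=-S*h.
\]
This holds almost surely for each $t$, hence $m$-a.e. By the monotonicity of
$f$ we have $h\,(v-\Gamma v)\geq0$ $m$-a.e. Lemma~\ref{lm:L1}, applied for
almost every $\omega$, yields $h=0$, so $v$ is a modification of $\Gamma v$.
Passing to this modification does not change $\xi(v)$ as an element of
$\D_{p,q}$. Thus $\Gamma v$ is a fixed point of $\Gamma$, and we conclude
that $v=u$ and $g'=g_{\xi(u)}$. This completes the proof of
Theorem~\ref{thm:mild}.\hfill$\square$


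\section{Strict mild and generalized solutions}\label{sec:other}
\begin{proof}[Proof of Theorem~\ref{thm:other}]
Let $u$ be the fixed point of $\Gamma$. If $\xi\in\D_{r,qd}$ with $r\geq p$
and $r>d$, then \eqref{eq:high} and Lemma~\ref{lm:limit}, with
$E=\L_{r/d}(L_q(L_q))$ and $\nu=q$, give a process $g_\xi$ such that
\begin{equation}\label{eq:strict}
\Lambda\xi+S*g_\xi=z_\xi,\qquad g_\xi\in f(\Lambda\xi)\quad m\text{-a.e.},
\qquad g_\xi\in L_1(L_q)\quad\text{a.s.}
\end{equation}

\smallskip\noindent
\textsc{Step 1.} \emph{Every strict mild solution $v\in\H_p(L_q)$ equals
$u$.} Let $g$ be its selection, and replace $v$ by its continuous
modification $z_{\xi(v)}-S*g$. Take bounded data $\xi_j\to\xi(v)$. By
\eqref{eq:strict}, Proposition~\ref{prop:lin} applies to $v-\Lambda\xi_j$
with $h=g-g_{\xi_j}$ and $I^-=0$. It gives $\Lambda\xi_j\to v$ in
$\H_p(L_q)$. Hence $v=\Lambda\xi(v)=\Gamma v$.

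\smallskip\noindent
\textsc{Step 2.} \emph{Proof of} (b). The $L_{qd}$ norm is lower
semicontinuous on $L_q$. Hence \eqref{eq:lip} with exponents $(r,qd)$ and
Fatou's lemma show that \eqref{eq:Lambda} holds on $\D_{r,qd}$ with these
exponents. As $\Lambda0=0$, the computation in
Proposition~\ref{prop:fix} shows that $\Gamma$ maps
$\H_p^c(L_q)\cap\H_r(L_{qd})$ into itself, and is a strict contraction for
an equivalent metric of $\H_r(L_{qd})$. The iterates $\Gamma^j0$ are
therefore bounded in $\H_r(L_{qd})$. They converge to $u$ in $\H_p(L_q)$, so
$u\in\H_r(L_{qd})$ by Fatou's lemma. Thus $\xi(u)\in\D_{r,qd}$, and $u$ is a
strict mild solution by \eqref{eq:strict}. It is unique by Step~1.

\smallskip\noindent
\textsc{Step 3.} \emph{Proof of} (a). When $B=G$ does not depend on the
unknown, write $U(u_0,G)$ for the fixed point. The map $U$ is continuous by
\eqref{eq:dep}. Every strict mild solution in $\H_p(L_q)$ is the value of
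$U$ at its data, by Step~1, and $U(u_0,G)$ is a strict mild solution when
$u_0$ and $G$ are bounded, by Step~2. Since bounded data are dense,
$U(u_0,G)$ is the unique generalized solution. For general $B$, a process
$v$ is therefore a generalized solution if and only if $v=U(u_0,B(v))$, that
is, if and only if $v=\Gamma v$. Proposition~\ref{prop:fix} now gives all
the claims.
\end{proof}


\end{document}
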